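\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}

\title{\bfseries\Large Barbell Maps and Homological Instability for\\ Connected Sums of Aspherical and Spherical Manifolds}
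\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hatcher and Wahl proved that mapping class groups of oriented $3$-manifolds are homologically stable under connected sum with any fixed manifold. We show that in every dimension $n\geq4$ this fails for the direct analogues of irreducible $3$-manifolds. Let $P$ be a closed oriented non-simply-connected $n$-manifold with universal cover homeomorphic to $\R^n$ or $S^n$, such as a torus, a hyperbolic manifold or a lens space. For every $g\geq3$, the stabilization map from $g-1$ to $g$ copies of $P$ has infinitely generated cokernel on homology in every positive degree. This holds for diffeomorphism groups, homeomorphism groups and both mapping class groups, and in dimension $4$ it holds rationally. For $n\neq5$ the unstable classes are represented by commuting barbell diffeomorphisms.
\end{abstract}

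\section{Introduction}

Given a closed connected oriented smooth $n$-manifold $M$, let $M^\circ$ be the complement of an open disc. A subscript $\partial$ will mean that maps are the identity near the boundary. Throughout, $\cG(M)$ stands for any one of
$$\Diff_\partial(M^\circ),\qquad \Homeo_\partial(M^\circ),\qquad \pi_0\Diff_\partial(M^\circ),\qquad \pi_0\Homeo_\partial(M^\circ),$$
where the first two may carry their usual or their discrete topology. Extension by the identity gives a stabilization map $\cG(M)\to\cG(M\#P)$. We say that \emph{homological stability} holds for the summand $P$ if, for each $k$, the map
$$H_k(B\cG(\#^{g-1}P);\Z)\longrightarrow H_k(B\cG(\#^{g}P);\Z)$$
is an isomorphism for all large $g$.

For surfaces this is Harer's theorem \cite{Harer}. Hatcher and Wahl \cite{HWahl} proved it for mapping class groups of $3$-manifolds, with no restriction on $P$. In higher dimensions it is known for special summands, notably $S^m\times S^m$ with $m\geq 3$ by Galatius and Randal-Williams \cite{GRW}, and certain $S^p\times S^q$ by Perlmutter \cite{Perlmutter}. Tillmann \cite{Tillmann} took up the problem for arbitrary summands in arbitrary dimension. She proved stability for the subgroup of \emph{symmetric} diffeomorphisms, which permute the summands. In the other direction, Konno and Lin \cite{KL} used gauge theory to show that stability with respect to $S^2\times S^2$ fails for diffeomorphism groups of simply connected $4$-manifolds. Their method is specific to dimension $4$ and to the smooth category. These results leave open the following.

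\begin{question*}
Does the theorem of Hatcher and Wahl extend to dimensions $n\geq4$ for the summands that most resemble irreducible $3$-manifolds, such as tori, hyperbolic manifolds and lens spaces? For such summands, can Tillmann's symmetric subgroup be replaced by the full group?
\end{question*}

Call a closed connected oriented smooth $n$-manifold \emph{admissible} if it is not simply connected and its universal cover is homeomorphic to $\R^n$ or $S^n$. For $n=3$ these are exactly the closed oriented irreducible manifolds other than $S^3$. In general they include all closed oriented nonpositively curved manifolds and nilmanifolds, and all nontrivial odd-dimensional spherical space forms. Put
$$\F=\Q\ \text{ if } n=4,\qquad \F=\F_2\ \text{ if } n\geq5.$$
Our main result answers both questions negatively, for every admissible summand.

\begin{theorem}\label{thm:main}
Let $n\geq4$ and $g\geq3$, and let $P_1,\dots,P_g$ be admissible $n$-manifolds. For every $k\geq1$, the cokernel of
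$$H_k\big(B\cG(P_1\#\cdots\#P_{g-1});\Z\big)\longrightarrow H_k\big(B\cG(P_1\#\cdots\#P_g);\Z\big)$$
is not finitely generated. More precisely, its tensor product with $\F$ is infinite-dimensional.
\end{theorem}

\begin{corollary}
For every admissible $P$ of dimension at least $4$, homological stability fails in every positive degree, both smoothly and topologically. For $n=4$, for example when $P$ is the $4$-torus or is hyperbolic, it fails with rational coefficients.
\end{corollary}

The theorem comes from one homomorphism. Write $M=P_1\#\cdots\#P_g$ as a sphere in which $g$ disjoint discs have been replaced by $P_1^\circ,\dots,P_g^\circ$, and let $S_i=\partial P_i^\circ$.

\begin{theorem}\label{thm:phi}
Under the hypotheses of Theorem \ref{thm:main}, there are an $\F$-vector space $V$ and a homomorphism $\Phi:\pi_0\Homeo^+(M)\to V$ with the following properties.
\begin{enumerate}[label=\em(\arabic*)]
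\item If $f(S_i)=S_i$ for some $i$, then $\Phi(f)=0$.
\item There are diffeomorphisms $f_1,f_2,\dots$ with pairwise disjoint supports in the interior of $M^\circ$ such that the $\Phi(f_j)$ are linearly independent. If $n\neq5$, they can be taken to be implanted barbell diffeomorphisms in the sense of \cite{BG2}.
\end{enumerate}
\end{theorem}

\begin{remark}
The $f_j$ are supported in copies of $S^1\times D^{n-1}$. There they are the mapping classes found by Hatcher and Wagoner \cite{HWag} for $n\geq5$, and by Budney and Gabai \cite{BG1,BG2} for $n=4$. The idea of implanting such a class along a curve and recovering it from the corresponding cyclic cover comes from work on negatively curved manifolds \cite{FJ,FO,BG2}. Lin, Xie and Zhang \cite{LXZ} and Niu \cite{Niu} extended the Budney--Gabai invariants to $4$-manifolds with $1$-handles.

For instability, it is not enough to know that the implanted classes are nontrivial. We need an invariant of the \emph{whole} mapping class group, which acts on $\pi_1M$ through a large group of automorphisms. We obtain it by summing over infinitely many cyclic covers and proving that almost all terms vanish.
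\end{remark}

Here is the plan. In Section \ref{sec:hopf} we define an invariant $a$ of homeomorphisms of $S^1\times S^{n-1}$, and in Section \ref{sec:survive} we show that its image is infinite-dimensional. In Section \ref{sec:covers} we attach a copy of $S^1\times S^{n-1}$ to each hyperbolic element of the free product $\pi_1M$. In Section \ref{sec:sum} we construct $\Phi$. In Section \ref{sec:compute} we evaluate it on implanted diffeomorphisms and prove Theorems \ref{thm:phi} and \ref{thm:main}.

\section{Homeomorphisms of \texorpdfstring{$S^1\times S^{n-1}$}{S1 x S(n-1)} modulo the twist}\label{sec:hopf}

From now on $n\geq4$. Embedded $(n-1)$-spheres are always bicollared. A map is \emph{smooth near} a set if it restricts to a smooth embedding of a neighborhood of that set. Besides the Alexander trick, we use three standard facts.

\begin{enumerate}[label=(T\arabic*)]
\item An $(n-1)$-sphere in $S^n$ bounds a ball on each side \cite{Brown}.
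\item Two disjoint $(n-1)$-spheres in $S^n$ cobound a copy of $S^{n-1}\times I$, and $\Homeo^+(S^m)$ is path connected for all $m$ \cite{Kirby,Quinn}.
\item Let $f$ be an open topological embedding between smooth $n$-manifolds. Let $C$ be a compact smooth $1$-dimensional submanifold of its source, with $f$ smooth near $\partial C$. Then $f$ can be made smooth near $C$ by precomposing with an arbitrarily small isotopy, compactly supported in any given neighborhood of $C\setminus\partial C$. This is the smoothing of handles of index $0$ and $1$; see \cite{KS} for $n\geq5$, and \cite{Quinn} or \cite[\S8.1]{FQ} for $n=4$.
\end{enumerate}

Let $X=S^1\times S^{n-1}$, with projection $p:X\to S^1=\R/\Z$, and let $\Sigma=p^{-1}(0)$. A \emph{slab} is the preimage under $p$ of a closed interval. A sphere in $X$ is \emph{standard} if it is ambient isotopic to $\Sigma$. Let $T=S^1\times D^{n-1}\subset X$ be given by the northern hemisphere, and let $\gamma=S^1\times\{\text{south pole}\}$.

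The \emph{twist} is $\tau(\theta,x)=(\theta,\rho_\theta x)$, where $\rho$ is a loop of rotations fixing the poles that generates $\pi_1SO(n-1)=\Z/2$. We can support $\tau$ in any slab, and $\tau^2$ is isotopic to the identity. The twist exchanges the two spin structures of $X$.

Let $G$ be the group of isotopy classes of homeomorphisms of $X$ that preserve orientation and act trivially on $\pi_1X$. Put
$$K^{\rm sm}=\pi_0\Diff_\partial(T),\qquad K=\pi_0\Homeo_\partial(T),\qquad N=\operatorname{im}(K\to G).$$
These three groups are abelian, since two maps of $T$ can be shrunk radially and moved into disjoint parallel tubes. We also regard $K$ as the group of homeomorphisms of $X$ that are the identity near $\gamma$, up to isotopy relative to a neighborhood of $\gamma$, and similarly for $K^{\rm sm}$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\em(\arabic*)]
\item Let $j$ be an orientation-preserving embedding of an open neighborhood of $T$ into $X$, homotopic to the inclusion. After an ambient isotopy, $j$ agrees near the core of $T$ with $\id$ or with $\tau$.
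\item $G=N\cup N\tau$.
\item A nonseparating sphere that is disjoint from a standard sphere is standard.
\item If $[f]\in G$ and $f(\Sigma)$ is standard, then $[f]\in\{1,\tau\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), make $j$ smooth near the core by (T3). Since $n\geq4$, homotopic smooth circles are smoothly isotopic, so we may assume that $j$ fixes the core. There are two homotopy classes of oriented normal framings, and $\tau$ exchanges them. Uniqueness of smooth tubular neighborhoods now gives (1). The same argument applied to $\gamma$ gives (2).

For (3), we may assume that the standard sphere is $\Sigma$. The other sphere must separate the two ends of $X\setminus\Sigma$, so by (T2) it is parallel to $\Sigma$.

For (4), first arrange that $f(\Sigma)=\Sigma$. Then $f$ preserves the coorientation and orientation of $\Sigma$. By (T2) and uniqueness of collars we can make $f$ the identity near $\Sigma$. Apply the argument for (1), relative to the endpoints, to the arc obtained by cutting $\gamma$ along $\Sigma$. It makes $f$ or $f\tau$ the identity near $\Sigma\cup\gamma$. This map is supported in a ball, so it is isotopic to the identity.
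\end{proof}

\begin{definition}
Let $A$ be the quotient of the abelianization of $G$ by the class of $\tau$. Put $V=A\otimes\F$, and let $a:G\to V$ be the natural homomorphism. For $h\in\Homeo_\partial(T)$, we write $a(h)$ for the value of $a$ on the extension of $h$ by the identity.
\end{definition}

\section{Barbell diffeomorphisms and Hatcher--Wagoner classes in \texorpdfstring{$V$}{V}}\label{sec:survive}

The goal of this section is the following statement.

\begin{proposition}\label{prop:survive}
There are $h_1,h_2,\ldots\in\Diff_\partial(T)$ such that the $a(h_j)$ are linearly independent. If $n\neq5$, they can be taken to be implanted barbell diffeomorphisms.
\end{proposition}

For $n\geq5$ we use the following results of Hatcher and Wagoner \cite{HWag}. Let $\mathcal P(T)$ be the group of smooth pseudo-isotopies of $T$, and write $F_1$ for the restriction of $F\in\mathcal P(T)$ to $T\times1$. Since $\Wh_2(\Z)=0$, the second obstruction is defined on all of $\pi_0\mathcal P(T)$. It is a natural surjective homomorphism
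$$\Theta:\pi_0\mathcal P(T)\longrightarrow \F_2[t^{\pm1}]/\F_2 .$$
Igusa's correction \cite{Igusa} does not intervene, because $T$ is aspherical. Let $R$ be the reflection of the factor $I$ of $T\times I$. The duality formula says that
$$\Theta\big((F_1^{-1}\times\id)RFR\big)=\overline{\Theta(F)},\qquad \bar t=t^{-1}.$$
For $n\geq6$, the map $\Theta$ is bijective.

\begin{proof}[Proof of Proposition \ref{prop:survive} for $n\geq5$]
Suppose first that $F_1=\id$. The reflection $R$ differs from a reflection of $D^{n-1}$ by a rotation of $D^{n-1}\times I\cong D^n$. So the two act in the same way by conjugation on $\pi_0\Diff_\partial(T\times I)$. A reflection of $D^{n-1}$ does not change $\Theta$, by naturality. Hence $\Theta(F)=\overline{\Theta(F)}$.

Let $K_0\subset K^{\rm sm}$ consist of the classes pseudo-isotopic to the identity. By the previous paragraph,
$$[F_1]\longmapsto\Theta(F)+\overline{\Theta(F)}$$
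is a well-defined homomorphism on $K_0$. Its image contains all $t^j+t^{-j}$, so $K_0\otimes\F_2$ is infinite. The group $K^{\rm sm}/K_0$ is the smooth structure set of $S^1\times D^n$ relative to the boundary. It is finite by the surgery exact sequence and Shaneson splitting \cite{Wall}.

Next we compare with $N$. The kernel of $K^{\rm sm}\to\pi_0\Diff(X)$ is a quotient of the fundamental group of the space of smooth framed circles in $X$. For $n\geq5$ this is finitely generated, by general position. The groups $\pi_i(\Top(n)/O(n))$ are finite for $i\leq n+1$. Smoothing theory \cite{BL}, \cite[Essay V]{KS} therefore shows that $\pi_0\Diff(X)\to\pi_0\Homeo(X)$ has finite kernel, and that $K^{\rm sm}\to K$ has finite cokernel. Thus $K_0\to N$ has finitely generated kernel and finite cokernel. It follows that $N\otimes\F_2$ is infinite, and that the image of $K_0$ in it has finite index.

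On $N\otimes\F_2$, conjugation by $\tau$ satisfies $(\tau-1)^2=0$. So the coinvariants surject onto the image of $\tau-1$, and must be infinite. By Lemma \ref{lem:basic}(2), $V$ is the quotient of these coinvariants by a subgroup of order at most $2$. Hence $a(K_0)$ is infinite, which gives the $h_j$.

For $n\geq6$, Tan \cite[\S7]{Tan} constructs, for each $j$, a pseudo-isotopy $F$ with $\Theta(F)=t^j$ such that $F_1$ is an implanted $(3,n-3)$-barbell diffeomorphism. As $\Theta$ is bijective, these diffeomorphisms generate $K_0$. So the $h_j$ can be chosen among them.
\end{proof}

For the rest of this section $n=4$. Fiber a meridian ball of $T$ by a $2$-parameter family of arcs. Applying a homeomorphism to this family defines the \emph{scanning} homomorphism
$$\mathcal S:K\longrightarrow\pi_2\Emb^{\Top}(I,T)\otimes\Q,$$
where $\Emb^{\Top}(I,T)$ is the space of topological arcs with fixed endpoints. Budney and Gabai prove their independence theorems by scanning, and we use their results in that form.

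\begin{theorem}[Budney--Gabai]\label{thm:BG}
\leavevmode
\begin{enumerate}[label=\em(\arabic*)]
\item There are implanted barbell diffeomorphisms $\delta_j\in\Diff_\partial(T)$, $j\geq4$, such that the $\mathcal S(\delta_j)$ are linearly independent \cite[\S\S3--4]{BG2}.
\item $\mathcal S$ vanishes on the kernel of $K^{\rm sm}\to\pi_0\Diff(X)$ \cite[Corollary 7.18 and the proof of Theorem 8.5]{BG1}.
\end{enumerate}
\end{theorem}

Part (2) concerns smooth isotopies of $X$, whereas $G$ is defined by topological ones. Smoothing theory is not available in dimension $4$, and the next two lemmas replace it.

\begin{lemma}\label{lem:slab}
Let $C\subset X$ be a smooth circle homotopic to $\gamma$. Let $b$ be a homeomorphism of $X$ that is supported in a slab and smooth near $C$. Then $b$ is isotopic, relative to a neighborhood of $C$, to a diffeomorphism supported in a slab.
\end{lemma}

\begin{proof}
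Choose a slab $Y$ that contains the support in its interior and has boundary transverse to $C$. Then $C\cap Y$ is a finite union of arcs, at least one of which joins the two boundary components. In a simply connected $4$-manifold, a system of arcs is determined up to smooth isotopy by the endpoints of its arcs. So the exterior $E$ of $C\cap Y$ in $Y$ is diffeomorphic to $\natural^r(S^2\times D^2)$ for some $r\geq0$.

Homeomorphisms act on spin structures, and the spin structures on $Y$ relative to $\partial Y$ form a torsor over $H^1(Y,\partial Y;\Z/2)=\Z/2$. Take $\tau$ supported in $Y$, and choose $\epsilon\in\{0,1\}$ so that $\tau^\epsilon b$ acts trivially on this torsor. Give the arcs normal framings. Their images under $\tau^\epsilon b$ are smoothly isotopic to them relative to the ends. The framings match too, since a relative spin structure distinguishes the two framings of an arc.

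Hence there is $s\in\Diff_\partial(Y)$ such that $s^{-1}\tau^\epsilon b$ is the identity near the arcs. This map defines an element of $\pi_0\Homeo_\partial(E)$. Krushkal, Mukherjee, Powell and Warren \cite{KMPW}, using the theorem of Orson and Powell \cite{OP}, show that $\pi_0\Homeo_\partial(\natural^r(S^2\times D^2))$ is generated by barbell diffeomorphisms. In particular, our element is represented by a diffeomorphism.
\end{proof}

\begin{lemma}\label{lem:kernel}
Every element of the kernel of $K\to G$ comes from the kernel of $K^{\rm sm}\to\pi_0\Diff(X)$.
\end{lemma}

\begin{proof}
Let $h$ be the identity near $\gamma$ and topologically isotopic to the identity of $X$. Subdivide the isotopy finely, and apply (T3) at the interior division points. We obtain homeomorphisms $\id=H_0,H_1,\dots,H_m=h$, each smooth near $\gamma$, such that each $H_iH_{i-1}^{-1}$ changes $p$ by less than $1/100$.

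Fix $i$, and put $u=H_iH_{i-1}^{-1}$ and $C=H_{i-1}(\gamma)$. Then $u$ is smooth near the smooth circle $C$. Write $Y_r=p^{-1}[-r,r]$. By (T2), the restriction of $u$ to $Y_{1/10}$ extends to a homeomorphism $b$ supported in the interior of $Y_{1/5}$. The part of $C$ near which $b$ is not smooth lies in finitely many arcs in the interior of $Y_{1/5}\setminus Y_{1/20}$. Applying (T3) to these arcs makes $b$ smooth near $C$ and keeps $b=u$ on $Y_{1/20}$.

The map $b'=ub^{-1}$ is smooth near $b(C)$. It is the identity on $u(Y_{1/20})$, which is a neighborhood of $\Sigma$, so it too is supported in a slab. Apply Lemma \ref{lem:slab} to both factors of $u=b'b$, for every $i$. We find that $h$ is isotopic, relative to a neighborhood of $\gamma$, to a product $s$ of diffeomorphisms supported in slabs.

Straightening an arc, as in Lemma \ref{lem:basic}(4), shows that a diffeomorphism supported in a slab is smoothly isotopic to a power of $\tau$ times a diffeomorphism supported in a ball. Hence $s$ is smoothly isotopic in $X$ to $\tau^\epsilon\beta$, where $\epsilon\in\{0,1\}$ and $\beta$ is supported in a ball in $T$. Both $s$ and $\beta$ are the identity near $\gamma$, so they preserve the spin structures of $X$, and $\epsilon=0$. Thus $s\beta^{-1}$ lies in the kernel of $K^{\rm sm}\to\pi_0\Diff(X)$. By the Alexander trick, it represents the same element of $K$ as $h$.
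\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:survive} for $n=4$]
By Theorem \ref{thm:BG} and Lemma \ref{lem:kernel}, the $\delta_j$ are linearly independent in $N\otimes\Q$. It remains to deal with the twist.

Consider the double cover $X\to X$, $(\theta,x)\mapsto(2\theta,x)$. Its deck transformation is isotopic to the identity, so lifting defines a homomorphism $L:G\to G$. We have $L(N)\subset N$ and $L(\tau)=\tau^2=1$. By Lemma \ref{lem:basic}(2), $L$ takes values in the abelian group $N$, and so it factors through $A$.

Choose a smooth orientation-preserving embedding $\iota:T\to\operatorname{int}T$ of winding number $2$. Its two lifts have winding number $1$, and they are isotopic to each other because they differ by the deck transformation. After replacing $\iota$ by $\iota\circ\tau|_T$ if necessary, both are isotopic to the inclusion. Let $\iota_*\delta_j$ be $\iota\delta_j\iota^{-1}$, extended by the identity. Then $L(\iota_*\delta_j)=\delta_j^2$. Hence the implanted barbell diffeomorphisms $\iota_*\delta_j$ are linearly independent in $A\otimes\Q=V$.
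\end{proof}

\section{From a connected sum to copies of \texorpdfstring{$S^1\times S^{n-1}$}{S1 x S(n-1)}}\label{sec:covers}

We return to arbitrary $n\geq4$ and to $M=P_1\#\cdots\#P_g$ as in Theorem \ref{thm:main}. Write
$$\Gamma=\pi_1M=\Gamma_1*\cdots*\Gamma_g,\qquad \Gamma_i=\pi_1P_i.$$
A \emph{neck} is a lift of some $S_i$ to the universal cover $\widetilde M$. The necks cut $\widetilde M$ into \emph{pieces}. Each piece is obtained from $S^n$ or $\R^n$ by removing the interiors of a locally finite family of disjoint balls with bicollared boundaries. The dual graph of this decomposition is a Bass--Serre tree for $\Gamma$. Its edge stabilizers are trivial, and its nontrivial vertex stabilizers are the conjugates of the $\Gamma_i$.

The next lemma is a topological version of the familiar picture for free products of Kleinian groups.

\begin{lemma}\label{lem:sphere}
\leavevmode
\begin{enumerate}[label=\em(\arabic*)]
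\item $\widetilde M$ is homeomorphic to $S^n\setminus Z$, with $Z$ compact and totally disconnected. Homeomorphisms and isotopies of $\widetilde M$ extend uniquely to $S^n$.
\item Every compact subset of $\widetilde M$ lies in the interior of a compact connected submanifold $W$ whose boundary consists of spheres, each of which is a neck or is disjoint from all necks.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) List the pieces as $Q_0,Q_1,\dots$, so that each $Q_j$ with $j>0$ is adjacent to exactly one earlier piece. Let $\widehat Q_j$ be $Q_j$ if it is compact, and its one-point compactification otherwise. Thus $\widehat Q_j$ is $S^n$ with holes. If there are infinitely many holes, they converge to the added point.

Embed $\widehat Q_0$ in $S^n$ in this way. Inductively, $Q_j$ is to be attached along the boundary of a hole $B_j$ of an earlier piece. By (T1), filling in the other holes of $\widehat Q_j$ gives a ball. Identify this ball with $B_j$ by coning the gluing map. The other holes lie in a compact subset of $\operatorname{int}B_j$. After a radial homeomorphism of $B_j$ fixing its boundary, their union has diameter less than $1/j$.

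We obtain a continuous injection $\widetilde M\to S^n$, which is open by invariance of domain. Its complement $Z$ consists of the added points and of the intersections of infinite nested sequences of balls $B_j$. Each such intersection is a single point, and these points correspond to the ends of the tree. Any two points of $Z$ are separated by a neck, so $Z$ is totally disconnected.

A compact totally disconnected subset of $S^n$ is nowhere dense and separates no connected open set. So $S^n$ is the Freudenthal end compactification of $\widetilde M$, to which homeomorphisms and isotopies extend.

(2) Take a finite connected union of pieces that contains the given set in its interior. It suffices to truncate each noncompact piece along a large sphere that misses its holes. Start with a large round sphere in $\R^n$ that misses a chosen center of each hole. It meets only finitely many holes. Push it off each of them by a radial homeomorphism of a slightly larger ball.
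\end{proof}

An element $d\in\Gamma$ is \emph{hyperbolic} if it is not conjugate into any $\Gamma_i$. It then translates along an axis in the tree. Take a neck on the axis, and let $B\subset S^n$ be the ball it bounds on the forward side. Then $dB\subset\operatorname{int}B$. By the construction above, the balls $d^jB$ shrink to a point $d^+$ as $j\to\infty$, and their complements shrink to a point $d^-$ as $j\to-\infty$. These two points are the only fixed points of $d$. A neck separates them exactly when it lies on the axis.

The stabilizer of $d^+$ in $\Gamma$ is infinite cyclic. Indeed, signed translation length towards this end of the tree is a homomorphism from the stabilizer to $\Z$. An element of its kernel fixes an edge, and so is trivial. In particular, $d$ has only finitely many roots. If $d$ is not a proper power, it generates the stabilizers of both $d^+$ and $d^-$.

\begin{definition}
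For hyperbolic $d$, put
$$X_d=\big(S^n\setminus\{d^+,d^-\}\big)/\langle d\rangle .$$
A \emph{marking} of $X_d$ is an orientation-preserving homeomorphism $\varphi_d:X\to X_d$ that takes the positive generator of $\pi_1X$ to $d$, and takes $\Sigma$ to the image of a neck on the axis of $d$.
\end{definition}

\begin{lemma}\label{lem:marking}
Markings exist. Any two markings $\varphi_d,\varphi_d'$ satisfy $a(\varphi_d^{-1}\varphi_d')=0$.
\end{lemma}

\begin{proof}
The region between $\partial B$ and $d(\partial B)$ is a fundamental domain for $\langle d\rangle$. By (T2) it is a product, and the orientation-preserving gluing map of $S^{n-1}$ is isotopic to the identity. This gives a marking. The images of two necks on the axis are nonseparating, and are equal or disjoint. So the second statement follows from Lemma \ref{lem:basic}(3) and (4).
\end{proof}

\section{Summing over an orbit of conjugacy classes}\label{sec:sum}

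Let $r_i:\Gamma\to\Gamma_i$ be the retraction that kills the other factors. Call $d\in\Gamma$ \emph{full} if $r_i(d)\neq1$ for every $i$. A full element is hyperbolic. Its cyclically reduced form contains a letter from every factor, so its axis contains lifts of every $S_i$.

Each $\Gamma_i$ is finite or one-ended, so it is freely indecomposable and not infinite cyclic. By the Kurosh subgroup theorem, every automorphism of $\Gamma$ permutes the conjugacy classes of the $\Gamma_i$. It therefore permutes the subgroups $\ker r_i$, and takes full elements to full elements.

Let $f\in\Homeo^+(M)$. Choose a lift $\tilde f$ and extend it to $S^n$. Conjugation by $\tilde f$ is an automorphism $\alpha$ of $\Gamma$. For full $d$, the map $\tilde f$ takes $d^\pm$ to $\alpha(d)^\pm$, so it induces a homeomorphism $f_d:X_d\to X_{\alpha(d)}$.

\begin{definition}
Put $a_d(f)=a\big(\varphi_{\alpha(d)}^{-1}\,f_d\,\varphi_d\big)\in V$.
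\end{definition}

By Lemma \ref{lem:marking}, this does not depend on the markings. Deck transformations take markings to markings. So $a_d(f)$ does not depend on the lift, and depends only on the conjugacy class of $d$. By Lemma \ref{lem:sphere}(1), it depends only on the isotopy class of $f$. Writing $f_*$ for the action of $f$ on conjugacy classes, we have
\begin{equation}\label{eq:cocycle}
a_d(ff')=a_{f'_*d}(f)+a_d(f').
\end{equation}

\begin{lemma}\label{lem:vanish}
If $f(S_i)=S_i$ for some $i$, then $a_d(f)=0$ for every full $d$.
\end{lemma}

\begin{proof}
Some lift of $S_i$ lies on the axis of $d$. Its image under $\tilde f$ is a neck that separates $\alpha(d)^+$ from $\alpha(d)^-$, and so lies on the axis of $\alpha(d)$. Thus $f_d$ takes a marking to a marking.
\end{proof}

The following finiteness statement is the main point of the construction.

\begin{proposition}\label{prop:finite}
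For each $f\in\Homeo^+(M)$, there are only finitely many conjugacy classes of full elements $d$ with $a_d(f)\neq0$.
\end{proposition}

\begin{proof}
Fix $\tilde f$ and a lift $\widetilde S$ of $S_1$. Choose $W$ as in Lemma \ref{lem:sphere}(2), with $\tilde f(\widetilde S)$ in its interior. The set
$$\Lambda=\{x\in\Gamma\setminus\{1\}: xW\cap W\neq\emptyset\}$$
is finite, so only finitely many hyperbolic elements have a power in $\Lambda$. Every full conjugacy class has a representative $d$ whose axis contains $\widetilde S$. It therefore suffices to show that $a_d(f)=0$ for such a $d$ whenever $d'=\alpha(d)$ has no power in $\Lambda$.

In that case $W$ embeds in $X_{d'}$. The sphere $\tilde f(\widetilde S)$ separates the two fixed points of $d'$, so they lie in different components of $S^n\setminus W$. Hence some boundary sphere $S'$ of $W$ also separates them. The images of $S'$ and $\tilde f(\widetilde S)$ in $X_{d'}$ are then disjoint nonseparating spheres.

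Identify $X_{d'}$ with $X$ by a marking. By the choice of $W$, the image of $S'$ is equal to or disjoint from $\Sigma$. Two applications of Lemma \ref{lem:basic}(3) show that the image of $\tilde f(\widetilde S)$ is standard. Choose the marking of $X_d$ to take $\Sigma$ to the image of $\widetilde S$. Lemma \ref{lem:basic}(4) now gives $a_d(f)=0$.
\end{proof}

We will sum the $a_d$ over an orbit of $\Aut(\Gamma)$. If this orbit contained both $d$ and $d^{-1}$, their contributions might cancel. To exclude this we use a theorem of Fournier-Facio and Wade \cite{FW}: every finitely generated group with infinitely many ends has a nonzero homogeneous quasimorphism that is invariant under all automorphisms. As $g\geq3$, this applies to $\Gamma$. Fix such a quasimorphism $q:\Gamma\to\R$.

\begin{lemma}\label{lem:c}
There is a full element $c\in\Gamma$ that is not a proper power and has $q(c)\neq0$.
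\end{lemma}

\begin{proof}
Choose $u$ with $q(u)\neq0$, and nontrivial elements $b_i\in\Gamma_i$. For $m\geq1$, let $v_m$ be the product, in order of increasing $i$, of those $b_i$ for which $r_i(u^m)=1$. Then $u^mv_m$ is full. The $v_m$ range over a finite set, so $q(u^mv_m)-m\,q(u)$ is bounded. Thus $q(u^mv_m)\neq0$ for large $m$. Write this element as a power of an element $c$ that is not a proper power. Then $c$ is full, and $q(c)\neq0$ by homogeneity.
\end{proof}

\begin{definition}
Fix $c$ as in Lemma \ref{lem:c}, and let $\mathcal O$ be the orbit of its conjugacy class under $\Aut(\Gamma)$. Define
$$\Phi:\pi_0\Homeo^+(M)\longrightarrow V,\qquad \Phi(f)=\sum_{[d]\in\mathcal O}a_d(f).$$
\end{definition}

The sum is finite by Proposition \ref{prop:finite}. Since every homeomorphism permutes $\mathcal O$, equation \eqref{eq:cocycle} shows that $\Phi$ is a homomorphism.

\section{Computing \texorpdfstring{$\Phi$}{Phi} for implanted diffeomorphisms}\label{sec:compute}

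Let $e:T\to M$ be a smooth orientation-preserving embedding whose core represents the conjugacy class of $c$. For $h\in\Homeo_\partial(T)$, let $e_*h$ be $ehe^{-1}$, extended by the identity.

\begin{proposition}\label{prop:implant}
For $[d]\in\mathcal O$ we have $a_d(e_*h)=a(h)$ if $[d]=[c]$, and $a_d(e_*h)=0$ otherwise. Hence $\Phi(e_*h)=a(h)$.
\end{proposition}

\begin{proof}
Put $f=e_*h$. Take the lift $\tilde f$ that is the identity outside the preimage of $e(T)$. It commutes with $\Gamma$, so $\alpha=\id$.

The components of that preimage are copies of $\R\times D^{n-1}$, indexed by the cosets $x\langle c\rangle$. The closure of such a component in $S^n$ is obtained by adding the two points $xc^\pm$. It is a suspension of $D^{n-1}$, and so an $n$-ball. Call it a \emph{spindle}, and call $xc^\pm$ its \emph{tips}.

The spindles are pairwise disjoint. Indeed, $c^+$ and $c^-$ both have stabilizer $\langle c\rangle$. They also lie in different $\Gamma$-orbits, since $xc^+=c^-$ would give $xcx^{-1}=c^{-1}$, contradicting $q(c)\neq0$.

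The diameters of the spindles tend to zero. To see this, fix $\varepsilon>0$. As $Z$ is compact and totally disconnected, there is a compact subset of $\widetilde M$ whose complementary components in $S^n$ all have diameter less than $\varepsilon$. Only finitely many spindles meet this subset. It follows that the extension of $\tilde f$ to $S^n$ is the identity outside the spindles and on their boundary spheres.

Now let $[d]\in\mathcal O$, so that $d$ is not a proper power and $q(d)=q(c)$. Suppose that $d^+$ or $d^-$ is a tip of the spindle indexed by $x\langle c\rangle$. Comparing stabilizers gives $d=xc^{\pm1}x^{-1}$, and the value of $q$ forces the positive sign. Such a spindle therefore exists only if $[d]=[c]$. In that case it is unique and its tips are $d^\pm$. Call it \emph{exceptional}.

The other spindles lie in $S^n\setminus\{d^\pm\}$ and are permuted freely by $\langle d\rangle$. So they project to pairwise disjoint $n$-balls in $X_d$. Each of these balls has a lift that meets a fixed compact fundamental domain, and hence their diameters also tend to zero. On each ball, $f_d$ is a homeomorphism fixing the boundary. Perform the Alexander isotopy on all the balls at once. Since the diameters tend to zero, this is an isotopy of $X_d$.

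If $[d]\neq[c]$, this isotopy ends at the identity, and $a_d(f)=0$. If $d=c$, it ends at $\tilde e_*h$, where $\tilde e:T\to X_c$ is the lift of $e$ given by the exceptional spindle. Shrink the support of $h$ towards the core and apply Lemma \ref{lem:basic}(1) to $\varphi_c^{-1}\tilde e$. This shows that $\varphi_c^{-1}f_c\varphi_c$ represents $h$ or $\tau h\tau^{-1}$ in $G$. In both cases $a_c(f)=a(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phi}]
Part (1) follows from Lemma \ref{lem:vanish}. For (2), choose $e$ with image in the interior of $M^\circ$. Restricting $e$ to disjoint parallel subtubes of $T$ gives embeddings $e_1,e_2,\dots$ with disjoint images. Put $f_j=(e_j)_*h_j$, with $h_j$ as in Proposition \ref{prop:survive}. By Proposition \ref{prop:implant}, the values $\Phi(f_j)=a(h_j)$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
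Put $M'=P_1\#\cdots\#P_{g-1}$. Choose linear maps $\lambda_i:V\to\F$ such that $\lambda_i\Phi(f_j)$ is $1$ for $i=j$ and $0$ otherwise. Composing $\lambda_i\Phi$ with $\cG(M)\to\pi_0\Homeo^+(M)$ gives classes
$$u_i\in H^1(B\cG(M);\F).$$
Maps extended from $(M')^\circ$ are the identity on $P_g^\circ$, and so preserve $S_g$. By Theorem \ref{thm:phi}(1), each $u_i$ pulls back to zero on $B\cG(M')$. The same is then true of $u_I=u_{i_1}\cup\dots\cup u_{i_k}$, for every $I=\{i_1<\dots<i_k\}$. Thus $u_I$ defines a homomorphism from the cokernel in Theorem \ref{thm:main} to $\F$.

For $J=\{j_1<\dots<j_k\}$, the diffeomorphisms $f_{j_1},\dots,f_{j_k}$ commute. They define a homomorphism $\Z^k\to\cG(M)$, and hence a map from the $k$-torus to $B\cG(M)$. Let $z_J\in H_k(B\cG(M);\Z)$ be the image of the fundamental class. The class $u_i$ pulls back to the corresponding coordinate class of the torus if $i\in J$, and to zero otherwise. Therefore $\langle u_I,z_J\rangle$ is $\pm1$ for $I=J$ and $0$ for $I\neq J$. So the infinitely many classes $z_J$ are linearly independent in the tensor product of the cokernel with $\F$.
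\end{proof}

\begin{remark}
We close with two things that are not proved here. First, for $n\geq5$ our invariant takes values in an $\F_2$-vector space, so the argument says nothing about rational stability for admissible summands in those dimensions. Second, we do not treat aspherical summands whose universal cover is not Euclidean. When that cover is not simply connected at infinity, the end compactification of $\widetilde M$ is not a manifold, and Lemma \ref{lem:sphere} fails.
\end{remark}

\end{document}
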